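\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Exact energy of the gauged restricted baby Skyrme model in an external magnetic field for every topological charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an inhomogeneous external magnetic field, the known Bogomol'nyi bound of the gauged restricted baby Skyrme model requires a potential tuned to the field, and it is sharp for only one sign of the topological charge. We remove both restrictions. For any continuous non-negative potential with the correct vacuum value, and any bounded integrable field, we prove that the infimum of the energy in each topological sector equals the maximum of an explicit concave functional of one function of one variable. No symmetry is assumed, and every energy minimizer obeys first-order equations. We then apply the formula to the self-dual model of Gonzalez-Gutierrez, Casana and Santos. Its skyrmions exist as compactons for every such field and all couplings. Its antiskyrmions, which lie outside the self-dual sector, form bound compactons in moderate decreasing fields. In strong fields we evaluate their energy explicitly and prove that the infimum is not attained.
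\end{abstract}

\maketitle

\section{Introduction}

Topological solitons describe extended objects in many effective field theories, a classic example being the baryons of the Skyrme model \cite{Skyrme}. Their masses can seldom be computed exactly. The main exceptions are theories with a Bogomol'nyi-Prasad-Sommerfield (BPS) structure \cite{BPS}, where solutions of first-order equations saturate a topological bound.

The restricted baby Skyrme model is a planar theory of this kind, and its static energy is invariant under area-preserving diffeomorphisms \cite{GP,ARSW,Speight}. Adam, Naya, Sanchez-Guillen and Wereszczynski \cite{ANSW} showed that its gauged version has a BPS bound whenever a certain superpotential equation has a global solution. They also conjectured that all its solitons are BPS \cite{ANSW2}. The construction was later extended to a constant external magnetic field and a constant pressure \cite{Magneto,Phase}.

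Inhomogeneous backgrounds are harder to treat. Specially chosen couplings to an impurity preserve one half of the BPS structure \cite{TW,AQW,BLS}, while the solitons of the opposite charge are left to the second-order equations \cite{AQW}. Gonzalez-Gutierrez, Casana and Santos \cite{GCS} found such a coupling for the gauged restricted model in an external field $\Delta(\mathbf x)$. They derived the self-dual potential, the bound and the BPS equations, and obtained radial compactons numerically for step-type and Gaussian fields. Their potential contains a sign which must agree with that of the charge. Once the potential is fixed, their bound is therefore sharp in only half of the topological sectors.

This raises the question of whether the least energy can be determined in all sectors, and without tuning the potential. We show that it can, by means of Eq.~(\ref{main}) below. The idea is to allow an arbitrary trial superpotential, to subtract from its Bogomol'nyi bound the amount by which it violates the superpotential equation, and to optimize. Optimizing over a family of topological bounds is a known device \cite{Harland}, as are dual bounds for nonconvex variational problems \cite{BF,FT}. Such bounds need not be sharp \cite{FT}, and our main task is to prove that here no gap remains. For this we use a minimax argument of Ky Fan's type \cite{Fan} and the technique of permuting small squares by area-preserving maps \cite{BG}. We prove both in the form needed.

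The paper is arranged as follows. Section~\ref{model} defines the model. Section~\ref{structure} establishes the exact energy formula and the first-order equations. Section~\ref{examples} applies them to both signs of the charge in the model of Ref.~\cite{GCS}. Section~\ref{end} collects our conclusions.

\section{The model\label{model}}

We consider static, purely magnetic configurations, with the conventions of Ref.~\cite{GCS}. The Skyrme field $\vec\phi:\mathbb R^2\to\mathbb S^2$ has vacuum $\hat n=(0,0,1)$, and we write $h=(1-\phi_3)/2\in[0,1]$. The energy is $E=\int\varepsilon\,d^2\mathbf x$, with
\begin{equation}
\varepsilon=\frac{B^2}{2g^2}-\Delta B+\frac{\lambda^2}{2}Q^2+U(h,\Delta).\label{eps}
\end{equation}
Here $g,\lambda>0$, the magnetic field is $B=\epsilon_{ij}\partial_iA_j$, and
\begin{equation}
Q=\vec\phi\cdot(D_1\vec\phi\times D_2\vec\phi)=q+2\epsilon_{ij}\,\partial_ih\,A_j,\qquad q=\vec\phi\cdot(\partial_1\vec\phi\times\partial_2\vec\phi),\label{Q}
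\end{equation}
where $D_i\vec\phi=\partial_i\vec\phi+A_i\,\hat n\times\vec\phi$.

Our only assumptions on the external field and the potential are
\begin{equation}
\Delta\in L^1(\mathbb R^2)\cap L^\infty(\mathbb R^2),\qquad U\ge0\ \text{is continuous},\qquad U(0,\Delta)=\tfrac12g^2\Delta^2 .\label{hyp}
\end{equation}
The last one says that the vacuum $h=0$, $B=g^2\Delta$ has zero energy density. It covers both the internal and the extended scenario of Ref.~\cite{GCS}. With $V=U-g^2\Delta^2/2$ we have
\begin{equation}
\varepsilon=\frac{(B-g^2\Delta)^2}{2g^2}+\frac{\lambda^2}{2}Q^2+V(h,\Delta)\ \ge\ -\frac{g^2}{2}\Delta^2,\label{epsV}
\end{equation}
so $E$ is well defined in $(-\infty,\infty]$.

A \emph{configuration} consists of a locally Lipschitz $\vec\phi$ tending to $\hat n$ at infinity, and a locally bounded $A_i$ whose distributional curl $B$ is locally square integrable. It is a \emph{compacton} if $\vec\phi=\hat n$ outside a bounded set. The degree is normalized so that $N=-\frac1{4\pi}\int q\,d^2\mathbf x$ for compactons. The quantity to be computed is
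\begin{equation}
E_N=\inf\{E:\ \deg\vec\phi=N\},\qquad N\in\mathbb Z,
\end{equation}
and a \emph{minimizer} is a configuration attaining it.

With a function $F(t)$ on $[0,1]$ we associate the self-dual potential
\begin{equation}
U_F(t,\Delta)=\frac{F'(t)^2}{8\lambda^2}+\frac{g^2}{2}\big(F(t)-\Delta\big)^2 .\label{UF}
\end{equation}
In this notation, Ref.~\cite{GCS} proves that $E\ge2\pi Nw(1)$ when $U=U_w$, where $w=\lambda^2W$ and $W$ is the superpotential. The lower sign in that work refers to $U_{-w}$, which is a different potential when $\Delta\ne0$.

\section{BPS structure for an arbitrary potential\label{structure}}

\subsection{Trial superpotentials and the exact energy}

Let $X$ be the Hilbert space of functions $F\in H^1(0,1)$ with $F(0)=0$. For $F\in X$ we define
\begin{equation}
K_F(t,\Delta)=U_F(t,\Delta)-U(t,\Delta),\qquad M_F(\Delta)=\esssup_{0<t<1}K_F(t,\Delta),
\end{equation}
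\begin{equation}
\mathcal D_N[F]=2\pi NF(1)-\int M_F\big(\Delta(\mathbf x)\big)\,d^2\mathbf x .\label{D}
\end{equation}
If $F$ is not Lipschitz, then $M_F\equiv\infty$ and $\mathcal D_N[F]=-\infty$. If $F$ is Lipschitz, $M_F$ is a continuous function of $\Delta$. In that case we fix a representative of $F'$ by setting $F'=0$ at the endpoints, at the zeros of $F$, and at the points which are not Lebesgue points of $F'$. This changes $F'$ only on a null set. All terms of $K_F$ other than $F'^2$ are continuous in $t$, so
\begin{equation}
K_F(t,\Delta)\le M_F(\Delta)\quad\text{for every }t\in[0,1],\qquad M_F(\Delta)\ge K_F(0,\Delta)=0 .\label{KM}
\end{equation}

Our main result is the following.

\medskip
\noindent\emph{Under the assumptions (\ref{hyp}), for every integer $N$,}
\begin{equation}
\boxed{\ E_N=\max_{F\in X}\left\{2\pi NF(1)-\int\esssup_{0<t<1}\Big[U_F\big(t,\Delta(\mathbf x)\big)-U\big(t,\Delta(\mathbf x)\big)\Big]\,d^2\mathbf x\right\}.\ }\label{main}
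\end{equation}
\emph{The value $E_N$ is unchanged if only smooth compactons are admitted. If $F$ attains the maximum, every minimizer of degree $N$ satisfies almost everywhere}
\begin{equation}
B=g^2\big[\Delta-F(h)\big],\qquad Q=-\frac{F'(h)}{2\lambda^2},\qquad K_F(h,\Delta)=M_F(\Delta).\label{bps}
\end{equation}
\emph{Conversely, a compacton which satisfies (\ref{bps}) with some Lipschitz $F\in X$ is a minimizer.}
\medskip

The bound of Ref.~\cite{GCS} is the special case $U=U_w$, $F=w$, for which $M_F=0$. In general, the last of Eqs.~(\ref{bps}) reads $U_F=U+M_F(\Delta)$ along the solution. Thus $M_F$ is a position-dependent counterpart of the constant pressure in Refs.~\cite{Magneto,Phase}. The proof occupies the next three subsections.

\subsection{The lower bound}

Let $F\in X$ be Lipschitz. Suppose first that the configuration is a compacton, or that $F$ vanishes near $t=0$. Then $F(h)$ is Lipschitz with compact support, and the definition of the curl gives
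\[
\int BF(h)\,d^2\mathbf x=-\int F'(h)\,\epsilon_{ij}\partial_ih\,A_j\,d^2\mathbf x .
\]
The chain rule used here holds for any Borel representative of $F'$, because $\nabla h=0$ almost everywhere on the preimage of a null set. By Eq.~(\ref{Q}) and the degree formula for Lipschitz maps,
\begin{equation}
\int\Big[BF(h)+\tfrac12QF'(h)\Big]d^2\mathbf x=\frac12\int F'(h)\,q\,d^2\mathbf x=-2\pi N\int_0^1F'\,dt=-2\pi NF(1).\label{top}
\end{equation}
Completing the squares as in Refs.~\cite{ANSW,GCS}, we have the pointwise identity
\begin{equation}
\varepsilon=S_F-K_F(h,\Delta)-\Big[BF+\tfrac12QF'\Big],\qquad
S_F=\frac{(B-g^2\Delta+g^2F)^2}{2g^2}+\frac{\lambda^2}{2}\Big(Q+\frac{F'}{2\lambda^2}\Big)^2 .\label{squares}
\end{equation}
Hence, if $\mathcal D_N[F]$ is finite,
\begin{equation}
E=\mathcal D_N[F]+\int\Big[S_F+M_F(\Delta)-K_F(h,\Delta)\Big]d^2\mathbf x .\label{split}
\end{equation}

For a general configuration and a general $F$ with finite $\mathcal D_N[F]$, we apply Eqs.~(\ref{top}) and (\ref{squares}) to $F_\delta=\operatorname{sgn}(F)(|F|-\delta)_+$, where $x_+=\max(x,0)$. This function vanishes near $t=0$. Its derivative is $F'$ where $|F|>\delta$ and zero elsewhere, so $K_{F_\delta}\le K_F+g^2\delta|\Delta|$. Therefore
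\[
E\ge2\pi NF_\delta(1)-g^2\delta\|\Delta\|_{L^1}-\int M_F\,d^2\mathbf x+\int\big[S_{F_\delta}+M_F-K_F\big]d^2\mathbf x .
\]
As $\delta\to0$, $S_{F_\delta}\to S_F$ pointwise, and Fatou's lemma yields Eq.~(\ref{split}) with $\ge$ in place of $=$.

By Eq.~(\ref{KM}), the integrand in Eq.~(\ref{split}) is non-negative, and it vanishes exactly when Eqs.~(\ref{bps}) hold. This proves $E_N\ge\sup\mathcal D_N$. It also proves the converse statement, since for a compacton obeying Eqs.~(\ref{bps}) the function $M_F(\Delta)=K_F(h,\Delta)$ is bounded and compactly supported. The necessity of Eqs.~(\ref{bps}) follows as soon as Eq.~(\ref{main}) is known.

\subsection{Deformed hedgehogs\label{hedge}}

To approach the bound we need a large supply of configurations. Let $\Psi$ be a diffeomorphism of the plane preserving area and orientation. Let $(r,\theta)$ be the polar coordinates of $\Psi^{-1}(\mathbf x)$ and put $y=r^2/2$, so that $d^2\mathbf x=dy\,d\theta$. We call $(y,\theta)$ \emph{area coordinates}, and we denote the average over $\theta$ by a bar.

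Let $h(y)$ decrease from $h(0)=1$ to $h(Y)=0$ and vanish for $y\geq Y$. Assume that $\sqrt h$ is Lipschitz and that $(1-h)/y$ is bounded away from zero near $y=0$. Let $B(y,\theta)$ be any bounded measurable function. We set
\begin{equation}
\phi_1+i\phi_2=2\sqrt{h(1-h)}\,e^{iN\theta},\qquad
A=(u-N)\,d\theta-\Big[\int_0^\theta(B-\bar B)\,d\theta'\Big]dy,\qquad
u(y)=N+\int_0^y\bar B\,dy' .\label{ansatz}
\end{equation}
The conditions on $h$ make $\vec\phi$ Lipschitz, including at the centre and at the border. The bracket is periodic in $\theta$, and $A$ is $O(r)$ at the centre, so its curl has no singular part. Differentiating gives $dA=B\,dy\wedge d\theta$. Thus Eq.~(\ref{ansatz}) defines a compacton of degree $N$ with the prescribed magnetic field $B$, and Eq.~(\ref{Q}) gives
\begin{equation}
Q=2u\,\frac{dh}{dy}.\label{Qh}
\end{equation}
The angular dependence of $B$ does not enter $Q$.

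\subsection{Sharpness of the bound}

\subsubsection{Mixtures}

Let $\mathcal P$ be the convex set of bounded measurable functions $\rho(\mathbf x,t)\ge0$ on $\mathbb R^2\times[0,1]$ with bounded support and $\int_0^1\rho\,dt\le1$. One may regard $\rho\,dt$ as the fraction of the area near $\mathbf x$ on which $h\in[t,t+dt]$, the rest being vacuum. Put $\sigma(t)=\int\rho\,d^2\mathbf x$ and $\eta(t)=\int\rho\Delta\,d^2\mathbf x$, and define
\begin{align}
L(\rho,F)&=2\pi NF(1)-\iint\rho\,K_F\,dt\,d^2\mathbf x\nonumber\\
&=2\pi NF(1)-\int_0^1\Big[\sigma\Big(\frac{F'^2}{8\lambda^2}+\frac{g^2F^2}{2}\Big)-g^2\eta F\Big]dt+\iint\rho\,V\,dt\,d^2\mathbf x .\label{L}
\end{align}
This is affine in $\rho$. It is concave and continuous in $F\in X$, hence weakly upper semicontinuous. We claim that
\begin{equation}
\mathcal D_N[F]=\inf_{\rho\in\mathcal P}L(\rho,F).\label{infL}
\end{equation}
The inequality $\le$ holds because $M_F\ge0$. For the other one, let $K^m=\min(K_F,m)$, and take $\rho=e^{kK^m}/\int_0^1e^{kK^m}dt$ for $|\mathbf x|<m$ and $\rho=0$ elsewhere. As $k\to\infty$, $\int_0^1\rho K^mdt$ converges boundedly to $\min(M_F,m)$ for $|\mathbf x|<m$. Since $K_F\ge K^m$, letting $m\to\infty$ proves the claim.

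Let $\rho_0$ equal $1$ over a disc of unit area and $0$ elsewhere. Its density is $\sigma=1$, so $L(\rho_0,\cdot)$ is bounded above and its superlevel sets are weakly compact. By Eq.~(\ref{infL}), $\mathcal D_N$ is concave, weakly upper semicontinuous and at most $L(\rho_0,\cdot)$. Moreover $\mathcal D_N[0]\ge-\frac12g^2\int\Delta^2d^2\mathbf x$. Therefore $\mathcal D_N$ attains a finite maximum.

\subsubsection{A nearly optimal mixture}

Fix $e>\max\mathcal D_N$. By Eq.~(\ref{infL}), the weakly open sets $\{F:L(\rho,F)<e\}$ cover $X$. Finitely many of them, given by $\rho_1,\dots,\rho_m$, cover the weakly compact set $\{L(\rho_0,\cdot)\ge e\}$. Consequently the convex set
\[
\{z\in\mathbb R^{m+1}:\ \text{for some }F\in X,\ z_i\le L(\rho_i,F)\text{ for all }i=0,\dots,m\}
\]
is disjoint from the orthant $\{z_i\ge e\text{ for all }i\}$. A separating hyperplane provides weights $\alpha_i\ge0$ with sum $1$ such that $\rho=\sum\alpha_i\rho_i$ obeys $L(\rho,F)\le e$ for all $F$. Replacing $\rho$ by $(1-\delta)\rho+\delta\rho_0$, and increasing $e$ by an arbitrarily small amount, we may assume that $\sigma$ is bounded away from zero.

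Now let $F$ maximize the quadratic functional $L(\rho,\cdot)$. For every $\psi\in X$,
\[
2\pi N\psi(1)=\int_0^1\Big[\frac{\sigma F'\psi'}{4\lambda^2}+g^2(\sigma F-\eta)\psi\Big]dt .
\]
Integrating the last term by parts, we find
\begin{equation}
\sigma F'=4\lambda^2\Gamma,\qquad \Gamma(t)=2\pi N+g^2\int_t^1(\eta-\sigma F)\,dt' .
\end{equation}
The choice $\psi=F$, inserted in Eq.~(\ref{L}), then gives
\begin{equation}
e\ge L(\rho,F)=\int_0^1\Big[\frac{2\lambda^2\Gamma^2}{\sigma}+\frac{g^2}{2}\sigma F^2\Big]dt+\iint\rho\,V\,dt\,d^2\mathbf x .\label{relaxed}
\end{equation}
It remains to show that the right-hand side is a limit of energies of actual configurations.

\subsubsection{Rearranging the plane}

Define $h_0(y)$ on the disc $\mathcal R=\{2\pi y<\int_0^1\sigma\,dt\}$ by $2\pi y=\int_{h_0}^1\sigma\,dt$, and put $h_0=0$ outside. The values of $h_0$ on $\mathcal R$ are distributed with area density $\sigma$. We construct area-preserving diffeomorphisms $\Psi_k$ such that
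\begin{equation}
\int_{\mathcal R}\Theta(h_0,\Delta\circ\Psi_k)\,dy\,d\theta\ \longrightarrow\ \iint\rho\,\Theta\big(t,\Delta(\mathbf x)\big)\,dt\,d^2\mathbf x\label{mix}
\end{equation}
for every continuous function $\Theta$.

Partition $[0,1]$ into intervals $I_j$, and a bounded interval containing the values of $\Delta$ into intervals $J_l$, all of length at most $1/k$. Let $\Omega$ be a disc containing the spatial support of $\rho$, and put
\[
\Omega_l=\Omega\cap\{\Delta\in J_l\},\qquad m_{jl}=\int_{\Omega_l}\int_{I_j}\rho\,dt\,d^2\mathbf x .
\]
Since $\sum_jm_{jl}\le|\Omega_l|$, the set $\Omega_l$ contains disjoint sets $\Omega_{jl}$ of areas $m_{jl}$. Since $\sum_lm_{jl}=\int_{I_j}\sigma\,dt$, the region $\mathcal R\cap\{h_0\in I_j\}$ splits into sectors $\mathcal R_{jl}$ of areas $m_{jl}$. By uniform continuity of $\Theta$, Eq.~(\ref{mix}) holds if $\Psi_k$ maps each $\mathcal R_{jl}$ into $\Omega_{jl}$, apart from a set of total area at most $1/k$.

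Approximate each of the two families $\{\mathcal R_{jl}\}$ and $\{\Omega_{jl}\}$ in area by non-overlapping unions of squares of one fine grid, using equally many squares for $\mathcal R_{jl}$ and $\Omega_{jl}$. Shrink all squares slightly, so that the closed squares of each family are disjoint. It suffices to translate each source square onto an assigned target square.

This can be done without collisions. First dilate the positions of the centres by a large factor, keeping the size of the squares fixed. Next move them to the dilated target centres, along the dilation of a fixed smooth path of distinct points. Such a path exists because ordered configurations of distinct points in the plane form a connected manifold. Finally undo the dilation.

During this motion the velocity of each square is generated by a linear stream function. Multiply these functions by cutoffs which equal $1$ near the respective squares and have disjoint compact supports, and add them. The resulting divergence-free flow gives the required $\Psi_k$.

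\subsubsection{Construction of the fields}

In the area coordinates of $\Psi_k$, we use the ansatz (\ref{ansatz}) with
\[
h=T_\delta(h_0),\qquad T_\delta(t)=\min(t,t^2/\delta),\qquad B=g^2\big[\Delta-F(h_0)\big],
\]
where $0<\delta<1$. The slope $dh_0/dy=-2\pi/\sigma(h_0)$ is bounded and bounded away from zero in $\mathcal R$, and $T_\delta$ makes $\sqrt h$ Lipschitz. Hence the conditions of Sec.~\ref{hedge} hold. In $\mathcal R$ we have $2\pi u=\Gamma_k(h_0)$, where
\[
\Gamma_k(t)=2\pi N+g^2\int_{h_0>t}\Delta\circ\Psi_k\,dy\,d\theta-g^2\int_t^1\sigma F\,dt' .
\]
Because $\sigma$ and $\Delta$ are bounded, Eq.~(\ref{mix}) extends to the product of $\Delta$ with the indicator function of $h_0>t$. Thus $\Gamma_k\to\Gamma$ pointwise and boundedly. By Eqs.~(\ref{epsV}) and (\ref{Qh}),
\[
E=\int_0^1\Big[\frac{2\lambda^2\,T_\delta'^{\,2}\,\Gamma_k^2}{\sigma}+\frac{g^2}{2}\sigma F^2\Big]dt+\int_{\mathcal R}V\big(T_\delta(h_0),\Delta\circ\Psi_k\big)\,dy\,d\theta .
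\]
We let $k\to\infty$ and then $\delta\to0$, noting that $0\le T_\delta'\le2$. The energy converges to the right-hand side of Eq.~(\ref{relaxed}). Hence $E_N\le e$, and Eq.~(\ref{main}) is proved.

These compactons can also be made smooth. Mollify $A$, and mollify and normalize $\vec\phi$. Then $B$ converges in $L^2$, $\vec\phi$ converges uniformly, and $A$ and $\nabla\vec\phi$ converge almost everywhere with local bounds. The degree is eventually unchanged and the energy converges. This completes the proof of the main result.

\subsection{General consequences\label{conseq}}

Equation~(\ref{main}) exhibits $E_N$ as a maximum of affine functions of $N$, so
\begin{equation}
E_{N+1}+E_{N-1}\ge2E_N .
\end{equation}
It also shows that $E_N$ depends on the external field only through the area distribution of its values. Splitting an impurity into distant pieces, for example, changes none of the $E_N$.

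Since $\Delta$ is integrable, the set $\{|\Delta|<\delta\}$ has infinite area for every $\delta>0$. Continuity of $M_F$ then implies that every $F$ with finite $\mathcal D_N[F]$ has $M_F(0)=0$, that is,
\begin{equation}
\frac{F'^2}{8\lambda^2}+\frac{g^2F^2}{2}\le U(t,0)\quad\text{almost everywhere}.\label{sub}
\end{equation}
For $\Delta=0$ we conclude that $E_N=2\pi|N|\max F(1)$, the maximum being taken over all $F\in X$ obeying (\ref{sub}). This is the sharp bound even when the superpotential equation has no global solution. For instance, a second vacuum at $h=1$ forces $F(1)=0$, so $E_N=0$.

Suppose that $\Delta=0$ and that a minimizer with $N\ne0$ exists. By the degree formula, every set of values of $h$ of positive length has a preimage of positive area. The last of Eqs.~(\ref{bps}) then gives $U_F=U$ almost everywhere on $[0,1]$. Thus a global Lipschitz superpotential exists and the minimizer is BPS. This proves the conjecture of Ref.~\cite{ANSW2} in the case of energy minimizers.

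\section{Compact skyrmions and antiskyrmions in external magnetic fields\label{examples}}

We now take the potential studied in Ref.~\cite{GCS},
\begin{equation}
U=U_w=g^2\Big[\beta h+\tfrac12\big(h^{3/2}-\Delta\big)^2\Big],\qquad w(h)=h^{3/2},\qquad \beta=\frac{9}{32g^2\lambda^2},\label{Uw}
\end{equation}
and keep it fixed for both signs of $N$. We write $\kappa=2g\lambda$, and $n$ denotes a positive integer.

Condition (\ref{sub}) becomes $F'^2+\kappa^2F^2\le w'^2+\kappa^2w^2$. Where $|F|>w$ it gives $|F'|\le w'$, so $(|F|-w)_+$ is nonincreasing. Therefore $|F|\le w$ whenever $\mathcal D_N[F]$ is finite. Together with $\mathcal D_N[w]=2\pi N$, this yields
\begin{equation}
E_0=0,\qquad E_n=2\pi n,\qquad -2\pi n\le E_{-n}\le2\pi n .\label{range}
\end{equation}

Moreover, \emph{$E_{-n}<2\pi n$ if and only if $\Delta>0$ on a set of positive area.} Indeed, $M_{-w}=2g^2\Delta_+$, so $\Delta\le0$ gives $\mathcal D_{-n}[-w]=2\pi n$. Conversely, if $E_{-n}=2\pi n$, a maximizer has $F(1)=-1$ and $\int M_F\,d^2\mathbf x=0$. The function $f=w+F\ge0$ obeys $F'^2\le w'^2+2\kappa^2wf$, whence $f'\ge-\kappa^2(w/w')f\ge-\kappa^2f$. Thus $e^{\kappa^2t}f$ is nondecreasing and vanishes at $t=1$. It follows that $F=-w$, and so $\Delta_+=0$ almost everywhere.

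\subsection{Skyrmions in an arbitrary field}

We first show that \emph{$E_n=2\pi n$ is attained for every field obeying (\ref{hyp}) and all $g,\lambda$, by a compacton of the form (\ref{ansatz}) in any prescribed area coordinates.}

Take $F=w$, $B=g^2(\Delta-h^{3/2})$ and $s=\sqrt h$. Put $m(y)=\int_0^y\bar\Delta\,dy'$, extended by zero to $y<0$, and $z=\int_0^ys^3dy'$. By Eq.~(\ref{Qh}), Eqs.~(\ref{bps}) reduce to
\begin{equation}
\frac{dy}{ds}=-\frac{16\lambda^2}{3}\,u,\qquad \frac{dz}{ds}=-\frac{16\lambda^2}{3}\,s^3u,\qquad u=n+g^2\big[m(y)-z\big],
\end{equation}
with $y=z=0$ at $s=1$. This system is globally Lipschitz in $(y,z)$, so it has a unique solution on $0\le s\le1$. Along it,
\[
\Big|\frac{du}{ds}\Big|\le\frac{16g^2\lambda^2}{3}\big(\|\Delta\|_\infty+1\big)|u|,
\]
so $u$ stays between two positive constants. Hence $y(s)$ has a Lipschitz inverse, and $h=s^2$ meets the conditions of Sec.~\ref{hedge} with a finite $Y$. This proves the assertion.

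The restrictions on the amplitude and on $g$ found numerically in Ref.~\cite{GCS} therefore only separate its two scenarios. They do not limit the existence of compactons.

\subsection{Antiskyrmions in moderate fields}

For negative degree the optimal $F$ has to be determined together with the solution. We treat a class of potentials that contains (\ref{Uw}).

\medskip
\noindent\emph{Assume (\ref{hyp}), with $V=g^2[v(h)-\Delta\,w(h)]$, where $v,w\in C^1[0,1]$ vanish at $0$ and $w'\ge0$. Suppose that, in some area coordinates, $\Delta=\Delta(y)$ is continuous and nonincreasing, with $\Delta(0)=c$. If}
\begin{equation}
\mu\equiv\min_{[0,1]}\,(v'-cw')>0,\label{weak}
\end{equation}
\emph{then $E_{-n}$ is attained by a compacton for every $n\ge1$.}
\medskip

Integrability gives $0\le\Delta\le c$. We write $F=-G$ and $G'=\kappa p$, so that
\begin{equation}
g^{-2}K_F=\tfrac12p^2+\tfrac12G^2+\Delta\,(G+w)-v .\label{KG}
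\end{equation}
The unknowns are $p(t)$ and the value $\zeta(t)$ of the external field on the curve $h=t$. Let $b^2=2\max v'$ and $C=\kappa(c+\kappa b)$, and choose $a>0$ with $a^2+2Ca\le2\mu$. Consider the closed convex set
\[
\mathcal C=\big\{(p,\zeta)\in C[0,1]^2:\ a\sqrt t\le p\le b\sqrt t,\ \ 0\le\zeta\le c\big\}.
\]
For $(p,\zeta)\in\mathcal C$ define successively
\begin{equation}
G=\kappa\int_0^tp\,dt',\qquad\gamma=\frac{\kappa(G+\zeta)}{p},\qquad u=-n\exp\Big(-\int_t^1\gamma\,dt'\Big),\qquad y=\frac{2\lambda}{g}\int_t^1\frac{|u|}{p}\,dt' .\label{quad}
\end{equation}
The integrals converge because $0\le\gamma\le C/(a\sqrt t)$. We map $(p,\zeta)$ to the pair $(\tilde p,\tilde\zeta)$, with $\tilde p\ge0$, given by
\begin{equation}
(\tilde p^{\,2})'+2\gamma\,\tilde p^{\,2}=2(v'-\zeta w'),\qquad\tilde p(0)=0,\qquad\tilde\zeta(t)=\Delta\big(y(t)\big).\label{map}
\end{equation}

The first equation is linear in $\tilde p^{\,2}$, with right-hand side between $2\mu$ and $b^2$. The function $b^2t$ is a supersolution. The function $a^2t$ is a subsolution, since $a^2+2\gamma a^2t\le a^2+2Ca\le2\mu$. So $\mathcal C$ is mapped into itself. The map is continuous by dominated convergence. Its image is equicontinuous, because
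\[
|(\tilde p^{\,2})'|\le b^2+\frac{2Cb^2}{a},\qquad |y'|\le\frac{2\lambda n}{ga\sqrt t}.
\]
Schauder's theorem now provides a fixed point.

At the fixed point, $y(t)$ decreases strictly from a finite $Y$ to $0$. Its inverse $h(y)$ has $dh/dy=gp/(2\lambda u)$, so the bounds on $p$ give the conditions of Sec.~\ref{hedge}. From Eq.~(\ref{quad}) we obtain
\[
\frac{du}{dy}=g^2(\Delta+G),\qquad 2u\frac{dh}{dy}=\frac{G'}{2\lambda^2},\qquad u\big|_{y=0}=-n .
\]
Hence the compacton (\ref{ansatz}) with $N=-n$ and $B=g^2[\Delta+G(h)]$ satisfies the first two of Eqs.~(\ref{bps}). Equations~(\ref{KG}) and (\ref{map}) give
\[
K_F(t,\Delta)=g^2\int_0^t\big[\Delta-\zeta(t')\big]\,(G+w)'\,dt' ,
\]
where $\zeta$ is nondecreasing and $(G+w)'\ge0$. Inside the compacton $\Delta=\zeta(h)$, so the maximum over $t$ is reached at $t=h$. Outside it $\Delta\le\zeta(0)$, so the maximum is reached at $t=0$. This is the third of Eqs.~(\ref{bps}), and the compacton is therefore a minimizer among all configurations of degree $-n$.

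For the potential (\ref{Uw}) we have $v=\beta t+t^3/2$, and condition (\ref{weak}) becomes
\begin{equation}
c<c_0\equiv\min_{0<t\le1}\Big(t^{3/2}+\frac{2\beta}{3\sqrt t}\Big)=
\begin{cases}\frac12(g\lambda)^{-3/2},& g\lambda\ge\frac14,\\[2pt] 1+\frac23\beta,& g\lambda\le\frac14 .\end{cases}
\end{equation}
This covers the Gaussian fields and the continuous step-type fields of Ref.~\cite{GCS} with amplitude $0<c<c_0$ and any width. By the criterion following Eq.~(\ref{range}), these antiskyrmions are strictly bound to the field.

The result also applies to untuned potentials. If $w=0$ and $v'>0$, as for the old baby Skyrme potential $v\propto h$, condition (\ref{weak}) holds for every amplitude.

\subsection{Antiskyrmions in strong fields}

We return to the potential (\ref{Uw}) and allow a field of any shape. Define
\begin{equation}
\tau(\xi)=1-\frac\xi2+\frac\beta\xi,\qquad
\xi_*=\min\Big\{1,\ \sqrt{\tfrac49\beta^2+2\beta}-\tfrac23\beta\Big\},\qquad\tau_*=\tau(\xi_*).
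\end{equation}
The function $\tau$ is decreasing, and $\tau(\xi)\ge1+2\beta/3$ for $0<\xi\le\xi_*$. We prove the following.

\medskip
\noindent\emph{If}
\begin{equation}
2\pi n\le g^2\int_{\Delta>\tau_*}(\Delta-1+\xi_*)\,d^2\mathbf x,\label{strong}
\end{equation}
\emph{then}
\begin{equation}
E_{-n}=\max_{0<\xi\le\xi_*}\Lambda(\xi),\qquad
\Lambda(\xi)=2\pi n(\xi-1)-g^2\int\Big[\xi(\Delta-1)+\frac{\xi^2}{2}-\beta\Big]_+d^2\mathbf x,\label{Estrong}
\end{equation}
\emph{and no configuration attains this energy.}
\medskip

For the upper bound, let $\mathcal D_{-n}[F]$ be finite and write $F(1)=1-\xi$, with $0\le\xi\le2$. Using Eq.~(\ref{KM}) at $t=0$ and $t=1$ gives $\mathcal D_{-n}[F]\le\Lambda(\xi)$. For $\xi>0$ the bracket in Eq.~(\ref{Estrong}) equals $\xi[\Delta-\tau(\xi)]$, and it is convex in $\xi$. Bounding its positive part below by its tangent at $\xi_*$ on the set $\{\Delta>\tau_*\}$, and by zero elsewhere, we get for $\xi\ge\xi_*$
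\[
\Lambda(\xi)\le\Lambda(\xi_*)+(\xi-\xi_*)\Big[2\pi n-g^2\int_{\Delta>\tau_*}(\Delta-1+\xi_*)\,d^2\mathbf x\Big]\le\Lambda(\xi_*).
\]
For small $\xi$ we have $\Lambda=2\pi n(\xi-1)$, because $\Delta$ is bounded. So the maximum of $\Lambda$ over $[0,2]$ is reached at some $\xi\in(0,\xi_*]$.

For the lower bound, fix this $\xi$, put $s=1-\xi$ and $\tau=\tau(\xi)$, and take the truncated superpotential $F=\min(w,s)$. Where $w<s$ we have $K_F=0$. Where $w>s$,
\[
g^{-2}K_F=(w-s)(\Delta-\tau)-P(w),\qquad P(w)=\frac{w^2-s^2}{2}+\beta w^{2/3}-\tau(w-s).
\]
Here $P(s)\ge0$ and $P(1)=0$. The derivative $P'=w+\frac23\beta w^{-1/3}-\tau$ is strictly convex, and $P'(1)\le0$. Hence $P'$ changes sign at most once on $(s,1)$, from positive to negative, and so $P>0$ there. We conclude that
\begin{equation}
M_F(\Delta)=g^2\xi\,(\Delta-\tau)_+,\qquad K_F(t,\Delta)<M_F(\Delta)\quad\text{whenever }s<w(t)<1 .\label{gap}
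\end{equation}
The first relation gives $\mathcal D_{-n}[F]=\Lambda(\xi)$, which proves Eq.~(\ref{Estrong}) and shows that $F$ is optimal.

A configuration of nonzero degree takes all values $0<h<1$, so the open set $\{s<w(h)<1\}$ is not empty. On it, the inequality in (\ref{gap}) contradicts Eqs.~(\ref{bps}). Hence there is no minimizer.

As an example, let $\Delta=c>\tau_*$ on a set of area $\mathcal A$, and $\Delta=0$ elsewhere. The function $\Lambda$ grows linearly up to the root $\xi_c=\sqrt{(c-1)^2+2\beta}-(c-1)$ of $\tau(\xi)=c$. Beyond it, its slope is $2\pi n-g^2\mathcal A(c-1+\xi)$. Therefore
\begin{equation}
E_{-n}=2\pi n\Big[\sqrt{(c-1)^2+2\beta}-c\Big]\qquad\text{for}\quad 2\pi n\le g^2\mathcal A\sqrt{(c-1)^2+2\beta}.\label{flat}
\end{equation}
The condition on $n$ implies (\ref{strong}), because $\xi_c<\xi_*$. For $g=\lambda=1$ we have $\tau_*=19/16$. A disc of radius $5/2$ with $c=2$ then gives $E_{-n}=-3\pi n/2$ for $n=1,2,3$, whereas $E_n=2\pi n$.

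Equation~(\ref{flat}) has a simple interpretation. Consider a core with $h=1$ inside the impurity, carrying a uniform field $B$ of total flux $2\pi n$. Its energy is $2\pi n\,[B/(2g^2)-c+U(1,c)/B]$, and the minimum over $B$ reproduces Eq.~(\ref{flat}). The quantized flux makes $u=0$ at the edge of the core. By Eq.~(\ref{Qh}), $h$ can then fall to zero across an arbitrarily thin wall at no cost in Skyrme energy.

\section{Remarks and conclusions\label{end}}

We have determined the infimum of the static energy of the gauged restricted baby Skyrme model in every topological sector, for all potentials and external fields obeying (\ref{hyp}). Formula (\ref{main}) replaces a nonconvex problem for fields on the plane by a concave problem on an interval. It shows that energy minimizers obey first-order equations whether or not the potential is tuned. What the tuning of Ref.~\cite{GCS} achieves is that, for positive charge, the optimal superpotential is independent of the charge and of the field.

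In that model the two signs of the charge behave very differently. Skyrmions always exist as compactons, with an energy that is insensitive to the field. Antiskyrmions gain energy from any region where $\Delta>0$. For $g=\lambda=1$ and a continuous nonincreasing profile, they have compacton ground states at amplitudes $0<c<1/2$. They have no ground state when $c>19/16$ and the field is wide enough for (\ref{strong}) to hold.

In the remaining cases Eq.~(\ref{main}) still gives the energy, but we have not decided whether it is attained. Our results also say nothing about critical points which are not minimizers. It would be interesting to locate the exact threshold for the loss of the ground state, and to study how a small sigma-model term resolves the thin wall.

\end{document}
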